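# The exact optimum and a phase transition for liquid democracy with multiple delegation options

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the preferential delegation model, each agent either votes or names $k$ possible delegates. One option per delegator is then selected so as to minimize the largest voting weight. Gölz, Kahng, Mackenzie and Procaccia proved the upper bound $\log_2\log n+O(1)$ when options are drawn uniformly. We determine the optimum exactly, for every $k\ge2$ and for both uniform and sublinear preferential attachment. With high probability it equals one plus the largest distance from an agent to the set of voters, it takes one of two explicit values, and a linear-time algorithm attains it. For linear attachment we prove a phase transition at delegation probability $1-1/k$: the optimum is doubly logarithmic below this value, logarithmic at it, and polynomial above it. For superlinear attachment the optimum is linear.

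## 1. Introduction

### The model

Fix an integer $k\ge2$, a probability $d\in(0,1)$ and an exponent $\gamma\ge0$. The *preferential delegation model* of [1] is a growing directed multigraph $G_t$ on $[t]=\{1,\dots,t\}$. Put
$$D_t(v)=1+\operatorname{indeg}_{G_t}(v),\qquad Z_t=\sum_{v\le t}D_t(v)^\gamma,\qquad \mu_t(v)=D_t(v)^\gamma/Z_t .$$
Agent $1$ is a *voter*. Agent $t+1$ is a voter with probability $1-d$. Otherwise she is a *delegator*: she draws $k$ independent *options* from $\mu_t$ and sends an arc to each.

A *resolution* selects one outgoing arc of each delegator. This partitions the agents into trees, each rooted at a voter. The *weight* of a tree is its number of agents. Let $\mathrm{OPT}_n$ be the minimum, over all resolutions of $G_n$, of the largest weight.

The *greedy* resolution attaches each arriving delegator to an option whose current tree is lightest, taking the first such option in case of a tie. Let $\mathrm{GR}_n$ be its largest weight at time $n$.

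The *height* $h(v)$ is the number of vertices on a shortest directed path from $v$ to a voter. With $H_n=\max_{v\le n}h(v)$, we always have
$$H_n\le \mathrm{OPT}_n\le \mathrm{GR}_n .$$
Logarithms without a base are natural, and "w.h.p." means with probability tending to $1$ as $n\to\infty$.

### Previous results

The main theorem of Gölz, Kahng, Mackenzie and Procaccia [1, Theorem 9 of the arXiv version] concerns $k=2$ and $\gamma=0$. Its proof shows that w.h.p.
$$\mathrm{OPT}_n\le\mathrm{GR}_n\le\log_2\log n+O(1),$$
with an unspecified additive constant depending on $d$. The bound on $\mathrm{OPT}_n$ extends to $k>2$ by ignoring options. They also show that a single option leads to polynomial weight.

For $k\ge2$, they study the optimum itself, and the range $\gamma>0$, by simulation. They cite NP-hardness as an obstacle to analyzing the optimum. On general graphs with voter set $V$, the problem can be approximated within $1+\log|V|$, and it is NP-hard to approximate within $\frac12\log_2|V|$ [1, 2].

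I know of no later improvement for this model. The related results of Malyshkin and Paquette [3] and of Haslegrave and Jordan [4] concern vertex degrees rather than tree weights.

### New results

Put
$$a=\frac{\log(1/d)}{k-1},\qquad \lambda_n=\log_k\frac{\log n}{a}=\log_k\big((k-1)\log_{1/d}n\big).$$

**Theorem 1 (exact optimum).** *Let $k\ge2$, $d\in(0,1)$ and $0\le\gamma<1$. For every $\varepsilon>0$, w.h.p.*
$$\mathrm{OPT}_n=H_n\qquad\text{and}\qquad \lceil\lambda_n-\varepsilon\rceil\le \mathrm{OPT}_n\le\lceil\lambda_n+\varepsilon\rceil .$$
*An algorithm running in time $O(n)$ finds an optimal resolution w.h.p.*

In particular, $\mathrm{OPT}_n=\lceil\lambda_n\rceil$ w.h.p. along any sequence of $n$ on which $\lambda_n$ stays bounded away from the integers. In the setting of [1], this value is $\lceil\log_2\log_{1/d}n\rceil$.

Write $X_n=\Theta_{\mathbb P}(f(n))$ if both $X_n/f(n)$ and $f(n)/X_n$ are bounded in probability.

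**Theorem 2 (phase diagram).** *For all $k\ge2$, $d\in(0,1)$ and $\gamma\ge0$, both $\mathrm{OPT}_n$ and $\mathrm{GR}_n$ are $\Theta_{\mathbb P}(f(n))$, with $f$ as follows.*

| Parameters | $f(n)$ |
|---|---|
| $\gamma<1$ | $\log\log n$ |
| $\gamma=1$ and $d<1-1/k$ | $\log\log n$ |
| $\gamma=1$ and $d=1-1/k$ | $\log n$ |
| $\gamma=1$ and $d>1-1/k$ | $n^{1-k/(1+kd)}$ |
| $\gamma>1$ | $n$ |

Thus, under linear attachment, the doubly logarithmic guarantee holds exactly when $k>1/(1-d)$. The setting $k=2$, $d=\frac12$, $\gamma=1$, used in many simulations of [1], is exactly critical. Both theorems are asymptotic, and we do not determine the leading constants for $\gamma\ge1$.

To prove Theorem 1, we run the greedy rule and show that a large neighborhood of its heavy trees induces a forest. We then resolve that neighborhood again, almost entirely by disjoint paths. The greedy analysis uses the layered induction of Azar, Broder, Karlin and Upfal [5], as do [1, 3]. Repairing sparse bad clusters is in the spirit of Beck [6]. The proofs use only standard probabilistic tools.

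## 2. The attachment measure

Let $\mathcal F_t$ be the history up to time $t$, and abbreviate $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$ and $\mathbb P_t=\mathbb P(\,\cdot\mid\mathcal F_t)$. The letters $C,c$ denote positive constants. The letter $A\ge1$ denotes an almost surely (a.s.) finite random variable that does not depend on the running indices. All three may change from line to line. A label $f$ on the agents is *adapted* if each $f(t)$ is $\mathcal F_t$-measurable, and a set of agents is adapted if its indicator is.

We use the following fact several times.

**(F)** Let $(X_t)_{t\ge u}$ be positive, nondecreasing and adapted. Put $\xi_t=X_{t+1}/X_t-1$, and suppose $V=\sum_t\mathbb E\xi_t^2<\infty$. Then
$$\mathbb E\sup_{t\ge u}\Big|\log\frac{X_t}{X_u}-\sum_{r=u}^{t-1}\mathbb E_r\xi_r\Big|\le2\sqrt V+V .$$
This follows from $0\le\xi-\log(1+\xi)\le\xi^2$ and Doob's $L^2$ inequality.

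Until Section 9 we assume $\gamma\le1$. Then
$$t\le Z_t\le(k+1)t,\qquad \mu_t(v)\ge\frac1{(k+1)t}\quad(v\le t).\tag{1}$$
Set $\theta=1$ if $\gamma<1$, and $\theta=1/(1+kd)$ if $\gamma=1$. Put $\beta=1-\theta$ and $\kappa=k\theta$.

The number of arcs of $G_t$ is a.s. $kdt+O(t^{2/3})$. Hence, for $\gamma=1$, a.s.
$$kd/Z_t=\beta/t+O(t^{-4/3}).\tag{2}$$

**Lemma 3 (small sets have small mass).** *Fix $0<\theta'<\theta$. Almost surely, for all $t$, all $\delta\in(0,1]$ and all $U\subseteq[t]$ with $|U|\le\delta t$:*

*(a) $\mu_t(U)\le A\delta^{\theta'}$;*

*(b) if $\gamma<1$, then $\mu_t(U)\le A\delta\log^b(e/\delta)$, where $b=3/(1-\gamma)$.*

*Proof.* If $\gamma<1$, let $\phi(x)=\exp(x^\sigma)$ with $\sigma=1/b$. If $\gamma=1$, let $\phi(x)=x^p$ with $p=1/(1-\theta')<1/\beta$. Put $S_t=\sum_{v\le t}\phi(D_t(v))\ge t$. We first show that $S_t\le At$.

Let $\psi(x)=\max_{[x,x+k]}\phi'$ and $\xi_t=S_{t+1}/S_t-1$. The increment $S_{t+1}-S_t$ is at most $\phi(1)$ plus the sum of $\psi(D_t(v))$ over the options $v$ of agent $t+1$. Therefore
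$$\mathbb E_t[S_{t+1}-S_t]\le\phi(1)+\frac{kd}{Z_t}\sum_{v\le t}D_t(v)^\gamma\,\psi(D_t(v)).$$
If $\gamma<1$, then $\psi(x)\le Cx^{\sigma-1}\phi(x)$, so $x^\gamma\psi(x)/\phi(x)\to0$. If $\gamma=1$, this ratio tends to $p$, and $p\beta<1$. In both cases $\mathbb E_t\xi_t\le C/t$ always. Moreover, using (1) or (2), there is $c<1$ such that a.s., for all large $t$,
$$\mathbb E_t\xi_t\le c/t+C/S_t.\tag{3}$$

We also have $\xi_t\le C/\log^2(t+1)$. For $\gamma=1$ this follows from $\xi_t\le CS_t^{-1/p}$. For $\gamma<1$, let $t\ge2$ and consider an option with $D_t(v)=x$. If $\phi(x)\le\sqrt t$, then $\psi(x)/S_t\le C/\sqrt t$. Otherwise $x^\sigma\ge\frac12\log t$, and $\psi(x)/S_t\le Cx^{\sigma-1}\le C/\log^2t$ because $\sigma\le\frac13$.

Thus $\sum\mathbb E\xi_t^2<\infty$, and (F) gives a.s.
$$\log(S_t/t)=\sum_{r<t}(\mathbb E_r\xi_r-1/r)+O(1).$$
The summands are bounded. By (3), they are negative whenever $r$ is large and $S_r/r>C/(1-c)$. Summing from the last time at which one of these two conditions fails gives $S_t\le At$.

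For $\gamma=1$, Hölder's inequality now gives (a). For $\gamma<1$, put $y=(2\log(e/\delta))^b$. If $x>y$, then $x\le C\phi(x)^{1/2}\le C\delta\phi(x)$. Hence
$$\mu_t(U)\le\frac1t\sum_{v\in U}D_t(v)\le\delta y+C\delta S_t/t.$$
This proves (b), which implies (a). ∎

**Lemma 4 (arrival rates control mass).** *Let $B$ be an adapted set and $q_t=\mathbb P_t(t+1\in B)$. Almost surely,*
$$\liminf q_t\le\liminf\mu_t(B)\le\limsup\mu_t(B)\le\limsup q_t .$$

*Proof.* By complementation it suffices to prove the last inequality. Fix a rational $r\in[0,1]$. Put
$$Y_i(t)=\sum_{v\le t:\ D_t(v)=i}(\mathbf 1_B(v)-r)\quad(i\ge1),\qquad Y_0=0.$$
The increments of $Y_i$ are bounded. Fix $i$. An agent with $D_t(v)\le i$ is drawn more than once in the next step with probability $O(t^{-2})$, so
$$\mathbb E_t[Y_i(t+1)-Y_i(t)]=\frac{kd}{Z_t}\big((i-1)^\gamma Y_{i-1}(t)-i^\gamma Y_i(t)\big)+\mathbf 1_{i=1}(q_t-r)+O(1/t).$$

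On the event $\limsup q_t\le r$, we show by induction on $i$ that a.s. $\limsup Y_i(t)/t\le0$. By the inductive hypothesis, the drift above is at most $o(1)$ whenever $Y_i(t)>0$. The martingale part of $Y_i$ is a.s. $o(t)$, uniformly over times up to $t$. Summing from the last time at which $Y_i\le0$ (or from time $1$) completes the induction.

Finally, $Z_t(\mu_t(B)-r)=\sum_i i^\gamma Y_i(t)$. At most $(k+1)t/I$ agents have $D_t(v)>I$. By Lemma 3, the terms with $i>I$ therefore contribute at most $AI^{-\theta'}Z_t$. Let $t\to\infty$ and then $I\to\infty$ to obtain $\limsup\mu_t(B)\le r$. ∎

**Lemma 5 (a maximal inequality).** *Let $f$ be an adapted positive integer label with $f(1)=1$. There is a random $A$ such that a.s., for all $j\ge1$ and $\pi\in(0,1]$,*
$$\sup_t\mathbb P_t(f(t+1)>j)\le\pi\quad\Longrightarrow\quad\sup_t\frac{|\{v\le t:f(v)>j\}|}{t}\le A\pi\log^2(e/\pi).$$
*Moreover, $\mathbb P(A>x)\le C/x$ for an absolute constant $C$.*

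*Proof.* For $i\ge0$, let $j(t,i)$ be the least $j\ge1$ with $\mathbb P_t(f(t+1)>j)\le2^{-i}$. Let $I_{t,i}$ be the indicator of $f(t+1)>j(t,i)$. For fixed $i$, these indicators are dominated by independent Bernoulli$(2^{-i})$ variables. The maximal inequality for averages of nonnegative i.i.d. variables gives
$$\mathbb P\Big(\sup_t\frac1t\sum_{s\le t}I_{s,i}>x(i+1)^22^{-i}\Big)\le\frac1{x(i+1)^2}.$$
Take a union bound over $i$. Given $j$ and $\pi$ as in the hypothesis, choose $i$ with $2^{-i-1}<\pi\le2^{-i}$. Then $j(t,i)\le j$ for all $t$, so $f(t+1)>j$ implies $I_{t,i}=1$. ∎

## 3. The greedy resolution

Let $x_j(t)$ be the $\mu_t$-mass of the greedy trees that have weight at least $j$ at time $t$. Put $x_j=\sup_tx_j(t)$, which is nonincreasing in $j$. The *rank* $\rho(v)$ is the weight of $v$'s greedy tree just after $v$ arrives. A delegator has rank greater than $j$ exactly when all her options lie in trees of weight at least $j$. Hence, for $j\ge1$,
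$$\mathbb P_t(\rho(t+1)>j)=d\,x_j(t)^k.\tag{4}$$

**Proposition 6.** *Almost surely $x_j\to0$. If $1<\alpha<\kappa$, then a.s. $x_j\le\exp(-\alpha^j)$ for all large $j$.*

*Proof.* Let $\ell_j=\limsup_tx_j(t)$, and let $\ell$ be the limit of this nonincreasing sequence. For $i\le j$, the trees of weight at least $j$ contain at most $it/j$ agents of rank at most $i$. Apply Lemma 3 to these agents, and Lemma 4 to the agents of rank greater than $i$. This gives
$$\ell_j\le A(i/j)^{\theta'}+d\,\ell_i^k.$$
Letting $j\to\infty$ and then $i\to\infty$ gives $\ell\le d\ell^k$, so $\ell=0$. Since $x_j(t)$ is nonincreasing in $j$ and vanishes for $t<j$, it follows that $x_j\to0$.

Now choose $\alpha<\alpha_1<\alpha_2<\kappa$. We may assume that all $x_j$ are positive. By (4) and Lemma 5, the fraction of agents with rank greater than $j$ is always at most $Ax_j^k\log^2(e/x_j)$. These agents make up at least half of any tree of weight at least $2j$. They make up at least a fraction $1/(j+1)$ of any tree of weight at least $j+1$. Lemma 3, with $k\theta'>\alpha_2$, therefore gives
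$$x_{2j}\le Ax_j^{\alpha_2},\qquad x_{j+1}\le Aj\,x_j^{\alpha_2}.$$
The first inequality shows that $x_{2j}/x_j\to0$, so $x_j$ decays faster than every power of $j$. The second then gives $x_{j+1}\le x_j^{\alpha_1}$ for all large $j$. Iterating proves the claim. ∎

By (1), $\mathrm{GR}_n\ge j$ implies $x_j\ge1/((k+1)n)$. So whenever $\kappa>1$,
$$\mathrm{GR}_n\le(1+o(1))\log_\kappa\log n\quad\text{a.s.}\tag{5}$$

## 4. A lower bound on the height

Let $y_j(t)=\mu_t(\{v:h(v)>j\})$. Then $y_0(t)=1$ and $\mathbb P_t(h(t+1)>j+1)=d\,y_j(t)^k$. By Lemma 4 and induction, for each fixed $j$,
$$y_j(t)\longrightarrow p_j:=d^{(k^j-1)/(k-1)}=e^{-a(k^j-1)}\quad\text{a.s.}\tag{6}$$

**Proposition 7.** *For $\gamma\le1$ and $\varepsilon>0$, w.h.p. $H_n\ge\lceil\lambda_n-\varepsilon\rceil$.*

*Proof.* Let $J=\lfloor\lambda_n-\varepsilon\rfloor$ and $t_j=2^j\lfloor n/2^J\rfloor$. Then $t_j\ge n^{1-o(1)}$ and $t_J\le n$. For a fixed $j_0$, define
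$$z_{j_0}=p_{j_0}/2,\qquad z_{j+1}=\frac{d\,z_j^k}{8(k+1)}.$$
Solving the recursion gives $\log(1/z_j)\le(a+Ck^{-j_0})k^j$, with $C$ independent of $j_0$. Since $ak^J\le k^{-\varepsilon}\log n$, we can choose $j_0$ and $c>0$ so that $z_j\ge n^{-1+c}$ for $j_0\le j\le J$.

Let $\mathcal A_j$ be the event that $y_j(t)\ge z_j$ for $t_j\le t<t_{j+1}$. By (6), $\mathcal A_{j_0}$ holds w.h.p. Let $\mathcal B_j$ be the event that at least $dz_j^kt_j/2$ of the $t_j$ agents in $(t_j,t_{j+1}]$ have height greater than $j+1$. For $j_0\le j<J$, coupling with independent trials and Chernoff's bound give
$$\mathbb P(\mathcal A_j\setminus\mathcal B_j)\le\exp(-dz_j^kt_j/8)\le\exp(-n^{c-o(1)}).$$
By (1), $\mathcal B_j$ implies $\mathcal A_{j+1}$. Hence $\mathcal B_{J-1}$ holds w.h.p., and it implies $H_n>J$. ∎

The condition $\kappa>1$ says that either $\gamma<1$, or $\gamma=1$ and $d<1-1/k$. So (5) and Proposition 7 prove the first two rows of Theorem 2.

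## 5. The neighborhood of the heavy trees is a forest

In Sections 5–7 we assume $\gamma<1$, so $\kappa=k$. Paths, cycles and forests refer to the underlying undirected multigraph unless they are called directed. Loops and pairs of parallel edges count as cycles. Put
$$m=\big\lfloor\tfrac13\log_k\log n\big\rfloor,\qquad R=\lceil(\log\log n)^2\rceil,\qquad T=\lfloor\log n\rfloor .$$

Let $\Delta=(\log n)^{b+1}$ and $\Lambda=(\log n)^{b+3}$. By Lemma 3(b), the event
$$\mathcal D=\{\mu_t(v)\le\Delta/(t+1)\text{ for all }v\le t\le n\}$$
holds w.h.p.

A *marking of level $q$* is a sequence of $\mathcal F_t$-measurable sets $U_t\subseteq[t]$ with $\mu_t(U_t)\le q$. It *marks* an arc from agent $t+1$ if the head of that arc lies in $U_t$. We will use sequences for which the mass bound holds, for all $t\le n$, only w.h.p. We then replace $U_t$ by $\emptyset$ whenever the bound fails, which w.h.p. changes nothing.

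A *spare arc* of a subgraph $W\subseteq G_n$ is an arc whose tail is in $W$ but which is not an arc of $W$. Its head may be anywhere.

**Lemma 8.** *Fix two markings, of levels $q$ and $q'$. Consider the event that $\mathcal D$ holds and some connected subgraph $W$ with $s$ vertices has $r+r'$ distinct spare arcs, $r$ marked by the first marking and $r'$ by the second. For large $n$, this event has probability at most*
$$n\,\Lambda^sq^r(q')^{r'}.$$
*The factor $n$ can be replaced by $T$ if $W$ is required to meet $[T]$, and by $1$ if $W$ is required to contain a cycle.*

*Proof.* Deleting arcs from $W$ keeps spare arcs spare. So we may assume that $W$ is a tree or, in the last case, a tree plus one arc.

A *slot* is a pair consisting of an agent and an option number in $[k]$. Prescribe the slots and heads of the arcs of $W$, and the slots of the spare arcs. All these slots are distinct. Revealing them in time order shows that the prescription occurs, together with $\mathcal D$, with probability at most
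$$q^r(q')^{r'}\prod_{uv\in E(W)}\frac{\Delta}{\max(u,v)}.$$

We sum this over prescriptions. There are at most $4^s$ rooted tree shapes and at most $3^{ks}$ choices for the spare slots. The direction of an arc is determined by the labels of its ends. Given the label $u$ of a vertex, summing over the label of a child and the slot of the connecting arc gives at most
$$\sum_{v\le n}\frac{k\Delta}{\max(u,v)}\le k\Delta(1+\log n)=:\Lambda_0 .$$
The root has $n$ possible labels, or $T$ if it lies in $[T]$. In the cyclic case, root the tree at the tail $u$ of the extra arc. That arc contributes at most $sk\Delta/u$, whose sum over $u$ is at most $s\Lambda_0$. Finally, $s(4\cdot3^k\Lambda_0)^s\le\Lambda^s$ for large $n$. ∎

Let $Q$ be the multigraph obtained from $G_n$ by contracting each greedy tree to a *node*. Its edges are the arcs that greedy does not select. A node is *heavy* if its tree has weight greater than $m$. Let $Q^+$ be the subgraph of $Q$ induced by the nodes within distance $R+1$ of a heavy node. Let $G^+$ be the subgraph of $G_n$ induced by the agents in these nodes.

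**Proposition 9.** *W.h.p. the following hold:*

*(i) $\mathrm{GR}_n\le R$;*

*(ii) $G^+$ contains no agent of $[T]$;*

*(iii) $G^+$ is a forest, and each of its paths has at most $(\log n)^{5/6}$ vertices.*

*Proof.* Part (i) follows from (5). We work on the intersection of (i) and $\mathcal D$.

Let $U_t$ be the union of the greedy trees of weight at least $m-2$ at time $t$. By Proposition 6 with $\alpha=k^{9/10}$, this is w.h.p. a marking of level
$$q=\exp(-(\log n)^{1/4}).$$
Note that $\Lambda^{CR^2}=q^{-o(1)}$ for every constant $C$.

A heavy tree contains agents of ranks $m-1$, $m$ and $m+1$. All their arcs are marked, and each of them has an unselected arc. Now take a connected subgraph of $Q$ with $N$ nodes, in which $r$ heavy nodes have degree at most $2$. Expanding each node into its greedy tree gives a connected subgraph of $G_n$ with at most $RN$ vertices and at least $r$ marked spare arcs. It contains a cycle if the original subgraph does.

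If (ii) fails, a path of $Q$ with at most $R+2$ nodes joins a heavy node to a node meeting $[T]$. By Lemma 8, this has probability at most $Tq\sum_{s\le R(R+2)}\Lambda^s=o(1)$.

For (iii), let $P$ be a shortest cycle of $Q^+$, or a geodesic path in $Q^+$, with $\ell$ nodes. Distances along $P$ equal distances in $Q^+$. Choose
$$r=\max\{1,\lfloor\ell/(2R+3)\rfloor\}$$
nodes of $P$ at pairwise distance at least $2R+3$. Join each to a nearest heavy node by a shortest path. These paths lie in $Q^+$ and have length at most $R+1$, so they are pairwise disjoint. Shorten each so that it starts at its last node on $P$.

The union of $P$ and these paths has at most $\ell+r(R+1)\le r(5R+7)$ nodes. It contains $r$ heavy nodes of degree at most $2$. For large $n$, its expansion thus has at most $6rR^2$ vertices and at least $r$ marked spare arcs. Also, for large $n$ and all $r\ge1$,
$$\sum_{s\le6rR^2}\Lambda^sq^r\le q^{r/2}.$$

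By Lemma 8, $Q^+$ has a cycle with probability at most $\sum_{r\ge1}q^{r/2}=o(1)$. A geodesic path with $\ell=\lceil(\log n)^{4/5}\rceil$ nodes gives $r\ge(\log n)^{4/5-o(1)}$. Such a path exists with probability at most $nq^{r/2}=o(1)$, because $\frac45+\frac14>1$.

So w.h.p. $Q^+$ is a forest whose paths have fewer than $\ell$ nodes. Then $G^+$ is a forest whose paths have at most $R\ell\le(\log n)^{5/6}$ vertices. ∎

## 6. An upper bound on the height

**Proposition 10.** *For every $\varepsilon\in(0,1)$, w.h.p.*
$$y_j(t)\le\exp\big(-(1-\varepsilon)ak^j\big)\qquad\text{for all }j\ge m\text{ and }t\le n .$$

*Proof.* Let $\tilde h\le h$ be the height obtained by treating all agents of $[T]$ as voters, in the same graph. Put $\tilde y_j=\sup_t\mu_t(\tilde h>j)$. We have $\mathbb P_t(\tilde h(t+1)>j+1)\le\tilde y_j^{\,k}$. Lemmas 5 and 3(b) therefore give, for all $j$ and all $z\ge0$,
$$\tilde y_j\le e^{-z}\quad\Longrightarrow\quad\tilde y_{j+1}\le A_n(1+z)^{b+2}e^{-kz}.$$
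Here $A_n$ is bounded in probability, by the last sentence of Lemma 5.

Fix $\eta>0$. On an event of probability at least $1-\eta$, $A_n$ is at most a constant independent of $n$. On that event there is a constant $C$ such that, for all $j\ge1$ and $0\le w\le a$,
$$\tilde y_j\le\exp(-wk^j)\quad\Longrightarrow\quad\tilde y_{j+1}\le\exp\big(-(w-Cjk^{-j})k^{j+1}\big).\tag{7}$$
Choose a fixed $j_0$ such that
$$\sum_{j\ge j_0}Cjk^{-j}\le\varepsilon a/2\qquad\text{and}\qquad2p_{j_0}\le\exp\big(-(1-\varepsilon/2)ak^{j_0}\big).$$
Since $T\to\infty$, (6) shows that w.h.p. $\tilde y_{j_0}\le\sup_{t>T}y_{j_0}(t)\le2p_{j_0}$. Iterating (7) gives $\tilde y_j\le\exp(-(1-\varepsilon)ak^j)$ for all $j\ge j_0$.

Finally, suppose the conclusions of Proposition 9 hold, and let $v\le n$ have $h(v)>m$. Then $v$ lies in a heavy tree. If $\tilde h(v)<h(v)$, a directed path with fewer than $h(v)\le R$ arcs would lead from $v$ to $[T]$, contradicting (ii). So $y_j(t)\le\tilde y_j$ for all $j\ge m$ and $t\le n$. Since $\eta$ was arbitrary, the proposition follows. ∎

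Take $j=\lceil\lambda_n+\varepsilon\rceil$, so that $ak^j\ge k^\varepsilon\log n$. Proposition 10, applied with a small enough parameter, gives $y_j(n)<1/((k+1)n)$ w.h.p. By (1), no agent then has height greater than $j$. Together with Proposition 7, this shows that w.h.p.
$$\lceil\lambda_n-\varepsilon\rceil\le H_n\le\lceil\lambda_n+\varepsilon\rceil.\tag{8}$$

## 7. Repairing the greedy resolution

The next lemma is deterministic. Write $H=H_n$.

**Lemma 11.** *Suppose that $3\le2m+1\le H\le R$, that $G^+$ is a forest, and that the following holds.*

*(∗) No union of two paths of $G^+$ with a common endpoint has $2k-1$ distinct spare arcs such that $2k-2$ of them have heads of height $H$ and the remaining one has a head of height at least $H-2$.*

*Then a resolution with all weights at most $H$ exists and can be found in time $O(n)$.*

*Proof.* Let $S$ be the set of agents whose node is within distance $R$ of a heavy node. Every arc with tail in $S$ belongs to $G^+$. Agents outside $S$ keep their greedy arcs. Their greedy trees avoid $S$ and have weight at most $m$. It remains to select arcs for the delegators in $S$.

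**Step 1: rooting the forest.** Every delegator has an option of height less than $H$. Call a delegator in $S$ *tight* if only one of her $k$ arcs has a head of height less than $H$. Call that arc her *escape arc*. Her *side* is the component containing her after the escape arc is deleted from $G^+$.

Root each component of $G^+$ at a tight agent with the smallest side. If it has no tight agent, root it arbitrarily. An arc points *down* if it goes from a parent to a child, and *up* otherwise. Each agent has at most one outgoing arc that points up, and the head of a down arc has none. Call a tight agent *blocked* if her escape arc points up.

**Step 2: covering the unblocked agents by paths.** Scan the unblocked agents of $S$ in order of nondecreasing depth. Whenever the current agent $u$ is not yet covered, create a *strand* starting at $u$, as follows.

If $u$ is a voter, the strand is $\{u\}$. Otherwise $u$ has a down arc $u\to y$ with $h(y)\le H-1$. Indeed, if $u$ is tight we take her escape arc. If she is not tight, she has two arcs with heads of height less than $H$, and at most one of them points up.

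Follow this arc and then a shortest directed path from $y$ to a voter. Stop on reaching the voter or on first leaving $S$. Select the arcs traversed. The strand consists of the agents of $S$ that were visited, and these are now covered.

All arcs traversed point down, so a strand contains no blocked agent. Strands are also disjoint. An earlier strand starts no deeper than $u$, so if it contained a descendant of $u$, it would contain $u$.

The arcs selected so far form trees of two types.

1. A strand ending at a voter in $S$. Its weight is $1$, or $1+h(y)\le H$ where $u\to y$ is its first arc.
2. A greedy tree outside $S$, possibly with strands attached.

A greedy tree contained in $G^+$ is connected, so at most one down arc enters it from outside. Hence at most one strand is attached to it. Let $u\to y$ be the first arc followed from the start of that strand. The agent $y$ is within $H\le R$ arcs of an agent outside $S$, so the greedy tree of $y$ is not heavy. Thus $h(y)\le m$. The strand omits at least the final voter of its path, so it has at most $m$ agents. Every tree of type 2 therefore has weight at most $2m\le H-1$.

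**Step 3: the blocked agents.** Each blocked agent selects her escape arc, which leads to her parent. We show that a component of $G^+$ contains at most one blocked agent, and that her parent lies in a tree of weight at most $H-1$. Each tree of Step 2 meets at most one component, so this will prove the weight bound.

Consider a component with a blocked agent. Let $v_0$ be its root, which is tight, and let $v_1$ be a deepest blocked agent. Let $K$ consist of the head of the escape arc of $v_0$ and all its descendants. Every blocked agent of the component lies in $K$. Otherwise her side, which consists of herself and her descendants, would be a proper subset of the side of $v_0$.

*Claim. There is no down arc $u\to y$ with $y\in K$ and $h(y)\ge H-1$, where $u$ is neither $v_1$ nor a descendant of $v_1$.*

Suppose there is one. Let $W$ be the union of the paths from $v_0$ to $v_1$ and from $v_0$ to $u$. At each of $v_0$ and $v_1$, the only arc of $W$ is that agent's escape arc. These two agents therefore supply $2k-2$ spare arcs with heads of height $H$. There are two cases.

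- If $u\to y$ is not in $W$, then $u\ne v_0$, and $u\to y$ is a further spare arc.
- If $u\to y$ is in $W$, then $W$ is just the path from $v_0$ to $v_1$. We have $y\ne v_0,v_1$, because $y$ is the head of a down arc. Since $h(y)\ge2$, the agent $y$ is a delegator. At most one of her outgoing arcs lies in $W$. Another one is spare, and its head has height at least $H-2$.

Both cases contradict (∗), which proves the claim.

A second blocked agent would lie in $K$, would not be a descendant of $v_1$, and would have a down arc to an agent of height $H$. The claim excludes this.

Suppose the parent of $v_1$ lies in a tree of weight $H$ after Step 2. That tree is a strand whose first arc $u\to y$ has $h(y)=H-1$, and $u$ is a proper ancestor of $v_1$. Either $u\in K$, or $u=v_0$ and the arc is her escape arc. In both cases $y\in K$, so the claim excludes this too.

Finally, the greedy trees, the heights, the sets $S$ and $V(G^+)$, the sizes of the sides and the strands can all be computed by a constant number of graph traversals. This takes time $O(n)$. ∎

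**Proof of Theorem 1.** By Proposition 9 and (8), all hypotheses of Lemma 11 other than (∗) hold w.h.p.

To check (∗), fix a small $\varepsilon>0$. Put $J=\lceil\lambda_n-\varepsilon\rceil$ and $c=(1-\varepsilon)k^{-\varepsilon}$. W.h.p. $H\ge J$. By Proposition 10, w.h.p. the sets $\{v\le t:h(v)\ge J\}$ and $\{v\le t:h(v)\ge J-2\}$ are markings of levels $n^{-c/k}$ and $n^{-c/k^3}$, respectively.

By Proposition 9(iii), a subgraph violating (∗) has $s\le2(\log n)^{5/6}$ vertices, so $\Lambda^s=n^{o(1)}$. By Lemma 8, (∗) fails with probability at most
$$o(1)+n^{\,1-c\,(2-2/k+k^{-3})+o(1)}.$$
For every $k\ge2$ we have $2-2/k+k^{-3}>1$. So this probability is $o(1)$ once $\varepsilon$ is small enough.

Lemma 11 now gives $\mathrm{OPT}_n\le H_n$ w.h.p., and the reverse inequality always holds. Equation (8) gives the value. The algorithm performs the construction of Lemma 11 if $G^+$ is a forest, and returns the greedy resolution otherwise. ∎

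## 8. Linear attachment at and above the threshold

Let $\gamma=1$ and $d\ge1-1/k$, so that $\kappa=k/(1+kd)\le1$. We prove the third and fourth rows of Theorem 2.

### Lower bound

Apply (F) to $X_t=D_t(1)$. Here $\mathbb E_t\xi_t=kd/Z_t$, and deterministically $\sum_t\xi_t^2\le k^2\sum_ii^{-2}$. By (2), $D_t(1)\ge t^\beta/A$, so $\mu_t(1)\ge t^{-\theta}/A$.

A delegator all of whose options equal agent $1$ must delegate to agent $1$. By Lévy's extension of the Borel–Cantelli lemma, the number of such delegators up to time $n$ is a.s. asymptotic to
$$\sum_{t<n}d\,\mu_t(1)^k\ge A^{-1}\sum_{t<n}t^{-\kappa}.$$
Thus $\mathrm{OPT}_n\ge(\log n)/A$ if $\kappa=1$, and $\mathrm{OPT}_n\ge n^{1-\kappa}/A$ if $\kappa<1$.

### Upper bound

We need a version of Lemma 3 for whole trees, with no loss in the exponent.

**Lemma 12.** *Almost surely, for all $t$ and $N$, any $N$ greedy trees at time $t$ have total $\mu_t$-mass at most $A(N/t)^\theta$.*

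*Proof.* Let $M_t(s)$ be the sum of $D_t(v)$ over the greedy tree rooted at $s$, or $0$ if there is no such tree. This is the weight of the tree plus the number of arcs with head in it.

Fix an integer $p>1/\beta$. For $u\in\{1,2,4,\dots\}$ and $t\ge u$, put $g_t=(t/u)^{\beta/2}$. Sums over $s$ will range over $[u,2u)$. Let $Y_t(s)$ be the number of arcs with head in the tree of $s$, plus the number of times $r\in[u,t)$ at which that tree had weight at least $g_r$ and agent $r+1$ joined it. Then
$$M_t(s)\le Y_t(s)+g_t+1.$$
Define
$$\Sigma_t=ug_t^{2p}+\sum_sY_t(s)^p .$$
We have $\Sigma_u=u$ and $\sum_sM_t(s)^p\le C\Sigma_t$.

An agent can join a tree of weight at least $g_t$ only if one of her options lies in it and all the others lie in trees of weight at least $g_t$. Hence
$$\mathbb E_t[Y_{t+1}(s)-Y_t(s)]\le\frac{kd\,M_t(s)}{Z_t}\big(1+x_{\lceil g_t\rceil}\big).$$
In one step, $\sum_sY_t(s)$ increases by at most $k+1$. By the mean value theorem, the conditional expected increase of $\sum_sY_t(s)^p$ is therefore at most
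$$\frac{pkd}{Z_t}\big(1+x_{\lceil g_t\rceil}\big)\sum_s\big(Y_t(s)+(k+1)g_t\big)^p .$$
Since $u^{1/p}g_t\le\Sigma_t^{1/p}/g_t$, Minkowski's inequality bounds the last sum by $\sum_sY_t(s)^p+C\Sigma_t/g_t$. The term $ug_t^{2p}$ grows by the factor $1+p\beta/t+O(t^{-2})$.

Put $\xi_t=\Sigma_{t+1}/\Sigma_t-1$. By (1), $\mathbb E_t\xi_t\le C/t$. By (2), uniformly in $u$,
$$\mathbb E_t\xi_t\le\frac{p\beta}t+\frac At\big(t^{-1/3}+g_t^{-1}+x_{\lceil g_t\rceil}\big).$$
Moreover,
$$\xi_t\le C\Sigma_t^{-1/p}+C/t\le Cu^{-1/p}(u/t)^\beta,$$
so $\sum_{t\ge u}\mathbb E\xi_t^2\le Cu^{-1/p}$. The bounds in (F) are thus summable over $u=1,2,4,\dots$. Hence the errors in (F) are a.s. bounded uniformly in $u$. We obtain, for all $t\ge u$,
$$\sum_sM_t(s)^p\le Au\,(t/u)^{p\beta}\exp\Big(A\sum_{r=u}^{t-1}\frac{x_{\lceil g_r\rceil}}r\Big).\tag{9}$$

Suppose that, for some $\beta'\in[\beta,1)$, the right side of (9) is always at most $Au(t/u)^{p\beta'}$. Apply Hölder's inequality in each block $[u,2u)$. The total mass of any $N$ trees is then at most
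$$\frac At\sum_{u=1,2,4,\dots}\min(N,u)^{1-1/p}\,u^{1/p}\,(t/u)^{\beta'}\le A(N/t)^{1-\beta'},\tag{10}$$
where we used $1/p<\beta'<1$.

We use this twice. Since $x_j\to0$ by Proposition 6, the supposition holds with $\beta'=(1+\beta)/2$. At most $t/j$ trees have weight at least $j$, so (10) gives $x_j\le Aj^{-\theta/2}$. The sum in the exponent of (9) is therefore bounded uniformly in $u$ and $t$. So the supposition also holds with $\beta'=\beta$, and (10) proves the lemma. ∎

Let $N_j(t)$ be the number of greedy trees of weight at least $j$ at time $t$. For a constant $L$, let $\mathcal E_t$ be the event that $x_j(r)\le L(N_j(r)/r)^\theta$ for all $j$ and all $r\le t$. By Lemma 12, $\mathbb P(\bigcap_t\mathcal E_t)\to1$ as $L\to\infty$. Put
$$\nu_j=\sup_t\frac{\mathbb E[N_j(t)\mathbf 1_{\mathcal E_t}]}t\le1 .$$
A tree of weight at least $j+i$ contains at least $i$ agents of rank greater than $j$. By (4), and by Jensen's inequality with $\kappa\le1$,
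$$i\,\mathbb E[N_{j+i}(t)\mathbf 1_{\mathcal E_t}]\le\sum_{r<t}L^k\,\mathbb E\big[(N_j(r)/r)^\kappa\mathbf 1_{\mathcal E_r}\big]\le tL^k\nu_j^\kappa .$$
Thus $\nu_{j+i}\le L^k\nu_j^\kappa/i$.

- If $\kappa=1$, take $i=\lceil2L^k\rceil$. This gives $\nu_j\le Ce^{-cj}$.
- If $\kappa<1$, take $i=j$. The numbers $z_j=j^{1/(1-\kappa)}\nu_j$ satisfy $z_{2j}\le Cz_j^\kappa$, so they are bounded along powers of two. Since $\nu_j$ is nonincreasing, $\nu_j\le Cj^{-1/(1-\kappa)}$ for all $j$.

Finally, $\mathbb P(\{\mathrm{GR}_n\ge j\}\cap\mathcal E_n)\le n\nu_j$. So $\mathrm{GR}_n/\log n$ is bounded in probability if $\kappa=1$, and $\mathrm{GR}_n/n^{1-\kappa}$ is bounded in probability if $\kappa<1$. This matches the lower bounds.

## 9. Superlinear attachment

Let $\gamma>1$. We prove that a.s. $\mathrm{OPT}_n\ge n/A$. Since $\mathrm{GR}_n\le n$, this gives the last row of Theorem 2. The emergence of a vertex of linear degree is well known for superlinear attachment trees [7]. We give a direct argument for the present model.

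Deterministically,
$$\sum_t\frac{D_{t+1}(1)-D_t(1)}{D_t(1)^\gamma}\le k\sum_ii^{-\gamma}<\infty.$$
Taking expectations gives $\mathbb E\sum_t1/Z_t<\infty$. Since $Z_t$ is increasing, $t/Z_t\to0$ a.s.

Put $\xi_t=Z_{t+1}/Z_t-1$. Every $D_t(v)$ is at most $Z_t^{1/\gamma}$, so $\xi_t\le CZ_t^{-1/\gamma}$. Hence $\sum_t\xi_t^2\le C\int_1^\infty z^{-1-1/\gamma}\,dz$, and (F) applies.

Write $D=D_t(v)$, with sums over $v\le t$. Let $e_t=\sum(D-1)=kdt+O(t^{2/3})$ be the number of arcs. Convexity gives
$$\mathbb E_t\xi_t\ge\gamma kd\,Z_t^{-2}\sum D^{2\gamma-1}.$$
By the Cauchy–Schwarz and Hölder inequalities,
$$e_t\sum D^{2\gamma-1}\ge\Big(\sum(D-1)D^{\gamma-1}\Big)^2\ge Z_t^2\big(1-(t/Z_t)^{1/\gamma}\big)^2 .$$
So, for large $t$,
$$\mathbb E_t\xi_t\ge\frac{\gamma kd}{e_t}\big(1-(t/Z_t)^{1/\gamma}\big)^2 .$$
By (F), this first gives $Z_t\ge t^{\gamma-o(1)}$. Substituting back gives $\mathbb E_t\xi_t\ge\gamma/t-At^{-1-c}$, and (F) then gives $Z_t\ge t^\gamma/A$.

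Let $v_t$ be the earliest agent of maximum indegree at time $t$. We have $Z_t\le(k+1)t\,D_t(v_t)^{\gamma-1}$ and $Z_t\le((k+1)t)^\gamma$. It follows that $D_t(v_t)\ge t/A$ and $\mu_t(v_t)\ge1/A$.

By the martingale strong law, for large $n$ there are at least $n/A$ times $t\in[n/2,n)$ at which agent $t+1$ is a delegator all of whose options equal $v_t$. Each of these $v_t$ has $D_n(v_t)\ge n/A$, so there are at most $A$ distinct ones. One of them therefore receives at least $n/A$ delegations in every resolution. This completes the proof of Theorem 2. ∎

## References

1. P. Gölz, A. Kahng, S. Mackenzie and A. D. Procaccia. The fluid mechanics of liquid democracy. arXiv:1808.01906 (2018); *ACM Transactions on Economics and Computation* 9(4) (2021), Article 23.
2. J. Chen, R. D. Kleinberg, L. Lovász, R. Rajaraman, R. Sundaram and A. Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. *Journal of the ACM* 54(4) (2007).
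3. Y. Malyshkin and E. Paquette. The power of 2 choices over preferential attachment. arXiv:1311.1091.
4. J. Haslegrave and J. Jordan. Preferential attachment with choice. *Random Structures & Algorithms* 48 (2016); arXiv:1407.8421.
5. Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal. Balanced allocations. *SIAM Journal on Computing* 29 (1999).
6. J. Beck. An algorithmic approach to the Lovász local lemma. I. *Random Structures & Algorithms* 2 (1991).
7. R. Oliveira and J. Spencer. Connectivity transitions in networks with super-linear preferential attachment. *Internet Mathematics* 2 (2005).
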